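\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Continuum Limits of Circular Nets and the Critical Exponent One Third}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Circular nets are the standard discretisation of curvature-line parametrisations. This article determines how much regularity is needed for this correspondence to survive the continuum limit. If circular nets converge to a $C^2$ surface and their edge vectors are uniformly H\"older continuous with an exponent greater than $1/3$, then the limit is parametrised by curvature lines. At the exponent $1/3$, \emph{every} orthogonal parametrisation of \emph{every} surface is a limit of circular nets, with converging edge vectors and normals. The same threshold governs Q-nets and conjugate-line parametrisations. As a consequence, all tori and all compact oriented surfaces with boundary are approximated by circular nets without irregular vertices, regardless of their umbilics and principal foliations. For circular nets with spherical parameter lines there is no threshold: their limits always have spherical curvature lines.
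\end{abstract}

\section{Introduction}

A \emph{Q-net} is a map from a part of $\Z^2$ to $\R^3$ with planar faces. It is a \emph{circular net} if each face is inscribed in a circle. In discrete differential geometry, these nets stand for conjugate-line and curvature-line parametrisations, respectively \cite{Sauer,DDG}. A circular net can be equipped with unit normals such that neighbouring normals are mirror images in the perpendicular bisector of their edge. The result is a \emph{principal contact element net}, and its tangent planes form a conical net \cite{BS,Liu,PW}.

This dictionary is justified by the continuum limit. Smooth curvature-line parametrisations are approximated by circular nets together with all derivatives \cite{BMS}, see also \cite{BT}. Conversely, if circular nets converge together with their first and second differences, then a Taylor expansion shows that the limit follows the curvature lines. This is the basis of the rule in architectural geometry that a circular or conical mesh must be aligned with the principal directions of the surface \cite{Liu}.

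Second differences need not converge, however. In their study of spherical parameter lines, Bobenko and Fairley \cite{BF} found that natural classes of circular nets alternate from one parameter line to the next. They caution that the passage from the discrete to the smooth theory can be ambiguous. This leads to a general question. \emph{Which surfaces are limits of circular nets if only the vertices and the edge vectors converge?} Such convergence already gives convergence of normals, metric and area \cite{HPW}.

Let $D=[0,1]^2$, and let $x(u,v)$ be a $C^2$ immersion of a neighbourhood of $D$ into $\R^3$, with unit normal $n$. It is \emph{orthogonal} if $\ip{x_u}{x_v}=0$ and \emph{conjugate} if $\det(x_u,x_v,x_{uv})=0$. It is a \emph{curvature-line parametrisation} if it is both. For a net $P^\e:D\cap\e\Z^2\to\R^3$, let $\nabla P^\e$ be the pair of forward difference quotients, which we call the \emph{edge vectors}. We write $P^\e\to x$ in $C^1$ if $P^\e-x$ and $\nabla P^\e-\nabla x$ tend to zero uniformly along a sequence $\e\to0$. The nets are \emph{bounded in} $C^{1,\alpha}$ if
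\[
|\nabla P^\e(z)-\nabla P^\e(z')|\le C|z-z'|^\alpha
\]
with $C$ independent of $\e$, $z$ and $z'$.

\begin{thm}\label{thm:rigid}
Let $P^\e$ be Q-nets such that $P^\e\to x$ in $C^1$. Suppose that one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item The nets are bounded in $C^{1,\alpha}$ for some $\alpha>1/3$.
\item $\max|\nabla P^\e-\nabla x|=o(\e^{1/3})$.
\end{enumerate}
Then $x$ is conjugate. If the nets are circular, then $x$ is a curvature-line parametrisation.
\end{thm}

\begin{thm}\label{thm:flex}
Let $x$ be any $C^2$ immersion.
\begin{enumerate}[label=(\roman*)]
\item For all small $\e$, there are Q-nets $P^\e$ with convex faces such that
\begin{equation}\label{eq:rates}
|P^\e-x|\le C\e^{4/3},\qquad |\nabla P^\e-\nabla x|\le C\e^{1/3}.
\end{equation}
In particular, they are bounded in $C^{1,1/3}$.
\item If $x$ is orthogonal, then the $P^\e$ can be chosen to be circular. Moreover, they carry normals $N^\e$ such that $(P^\e,N^\e)$ are principal contact element nets and $|N^\e-n|\le C\e^{1/3}$.
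\end{enumerate}
\end{thm}

Any $C^1$ limit of circular nets is orthogonal. So, Theorem~\ref{thm:flex} answers the question: the $C^2$ limits are exactly the orthogonal parametrisations. It also shows that both hypotheses of Theorem~\ref{thm:rigid} are sharp, including the endpoint. For example, the helicoid $(\sinh v\cos u,\sinh v\sin u,u)$ is a limit of circular nets whose edges converge to its \emph{asymptotic} directions. The construction is local, and therefore it has global consequences.

\begin{cor}\label{cor:global}
Let $M$ be a torus or a compact connected oriented surface with non-empty boundary, smoothly immersed in $\R^3$. Then $M$ is a limit, with normals, of principal contact element nets with convex faces in which every interior vertex has valence four. For a torus, the nets are closed. If $M$ is embedded, then so are the nets.
\end{cor}

Thus, umbilics do not force irregular vertices. Closed surfaces of other genera need irregular vertices for topological reasons. They are covered here only after the removal of a small disc.

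The nets of Bobenko and Fairley turn out to be more rigid than general circular nets. In spite of the alternation, they have no false limits.

\begin{thm}\label{thm:spherical}
\begin{enumerate}[label=(\roman*)]
\item Let $P^\e$ be circular nets such that each parameter line $\{P^\e_{i,j}\}_i$ lies on a sphere or a plane. If $P^\e\to x$ in $C^1$, then the $u$-lines of $x$ are spherical or planar curvature lines.
\item Conversely, let $x$ be a smooth curvature-line parametrisation whose $u$-lines lie on a smooth family of spheres or planes that are transversal to the surface. Then $x$ is a $C^1$ limit of principal contact element nets with one family of spherical parameter lines in the sense of \cite[Definition 5.4]{BF}.
\end{enumerate}
\end{thm}

Theorems~\ref{thm:rigid} and \ref{thm:flex} form a dichotomy of the kind that is known for isometric embeddings \cite{Nash,CDS} and for Onsager's conjecture on the Euler equations \cite{CET,Isett}. These works suggested the form of the result, but none of their theorems is used. Corrugated nets with planar faces also occur as origami tessellations \cite{NLM}. There the face normals do not converge. We are not aware of an earlier flexibility theorem with converging normals, or of a regularity threshold for Q-nets.

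In Section~\ref{sec:rigid}, we introduce a twist of lattice squares that is additive up to cubic errors. Theorem~\ref{thm:rigid} follows by a dyadic summation as in the sewing lemma for rough paths \cite{Gub}. Section~\ref{sec:fill} contains the main construction. It shows that a cell of $12\times12$ circular faces with corrugations of slope $\delta$ can absorb an arbitrary twist of order $\delta^3$. A smooth surface has a twist of order $\e$ per cell, which explains the exponent. In Section~\ref{sec:flex}, such cells are assembled to prove Theorem~\ref{thm:flex} and Corollary~\ref{cor:global}. Spherical parameter lines are treated in Section~\ref{sec:spherical}.

\textbf{Conventions:} No genericity assumption is made. Edges in the first and second lattice direction are called horizontal and vertical. Constants are independent of $\e$ and $\delta$.

\section{Q-Nets above the Critical Exponent}\label{sec:rigid}

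Let $P$ be a Q-net on a square in $\e\Z^2$. Denote its horizontal edge vectors by $p$ and its vertical edge vectors by $q$. Assume that $|p|,|q|\le K$ and $|p\times q|\ge1/K$ for all of them. In Lemma~\ref{lem:frame} and Proposition~\ref{prop:sum}, constants depend only on $K$.

A \emph{frame} is a pair $F=(p_0,q_0)$ of a horizontal and a vertical edge vector. It determines linear coordinates $\xi,\eta,\zeta$ with respect to the basis $p_0$, $q_0$, $p_0\times q_0$. For a lattice square $R$ and a function $\varphi$ on $\R^3$, let
\[
[\varphi]_1:=\e\sum_{\text{top}}\varphi(p)-\e\sum_{\text{bottom}}\varphi(p),\qquad
[\varphi]_2:=\e\sum_{\text{right}}\varphi(q)-\e\sum_{\text{left}}\varphi(q),
\]
where the sums run over the sides of $R$. Both expressions vanish for constant $\varphi$. For linear $\varphi$, both equal $\varphi(d)$, where $d:=P_{NE}-P_{NW}-P_{SE}+P_{SW}$ is the mixed difference of the corners of $R$.

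\begin{defn}
The \emph{twist} of $R$ in the frame $F$ is
\[
\Omega_F(R):=\zeta(d)-[\zeta\cdot(\xi-1)]_1-[\zeta\cdot(\eta-1)]_2 .
\]
We write $\Omega(R)$ if $F$ consists of the two edges at the lower left corner of $R$.
\end{defn}

For fixed $F$, the twist is additive under subdivision of $R$. The quadratic terms are chosen so that it hardly depends on $F$.

\begin{lem}\label{lem:frame}
Let $R$ have side length $h$. Suppose that the horizontal edge vectors of $R$, $F$ and $F'$ differ from each other by at most $\omega$, and likewise the vertical ones. Then $|\Omega_{F'}(R)-\Omega_F(R)|\le Ch\omega^3$.
\end{lem}

\begin{proof}
The matrix of the basis of $F'$ in the basis of $F$ is $I+O(\omega)$. Its third diagonal entry is the determinant of its upper left $2\times2$ block. Inverting the matrix gives
\begin{gather*}
\xi'=(1+s_1)\xi+O(\omega)\eta+O(\omega)\zeta,\qquad
\eta'=O(\omega)\xi+(1+s_2)\eta+O(\omega)\zeta,\\
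\zeta'=t_1\xi+t_2\eta+(1+t_3)\zeta,
\end{gather*}
where $s_i,t_i=O(\omega)$ and $t_3=s_1+s_2+O(\omega^2)$. On horizontal edge vectors, $\xi-1$, $\eta$ and $\zeta$ are $O(\omega)$. So,
\[
\zeta'(\xi'-1)=(\zeta+t_1)(\xi-1+s_1)+O(\omega^3).
\]
Hence $[\zeta'(\xi'-1)]_1=[\zeta(\xi-1)]_1+t_1\xi(d)+s_1\zeta(d)+O(h\omega^3)$. Similarly, $[\zeta'(\eta'-1)]_2=[\zeta(\eta-1)]_2+t_2\eta(d)+s_2\zeta(d)+O(h\omega^3)$. Therefore,
\[
\Omega_{F'}(R)-\Omega_F(R)=(t_3-s_1-s_2)\zeta(d)+O(h\omega^3).
\]
The claim follows because $|d|\le h\omega$.
\end{proof}

Let $\omega(r)$ be the largest difference of two horizontal, or two vertical, edge vectors in a common lattice square of side length $r$.

\begin{prop}\label{prop:sum}
Let $h_l:=2^l\e$, and let $R$ have side length $h=h_k$. Then
\[
|\Omega(R)|\le Ch^2\sum_{l=1}^k\frac{\omega(h_l)^3}{h_l}.
\]
\end{prop}

\begin{proof}
A single face is planar, so $\zeta$ vanishes on its four edges and its twist is zero. Divide a square of side length $h_l$ into four equal squares. By additivity and Lemma~\ref{lem:frame}, its twist differs from the sum of their twists by at most $Ch_l\,\omega(h_l)^3$. The dyadic subdivision of $R$ contains $h^2/h_l^2$ squares of side length $h_l$. Summation over $l$ gives the claim.
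\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Fix an interior point $z$ of $D$ and a small $h_0>0$. Choose lattice squares $R_\e$ with side lengths $2^k\e\in(h_0/2,h_0]$ whose lower left corners tend to $z$. Along a subsequence, the side lengths tend to some $h$. Since $x$ is an immersion, there is a constant $K$ as above that is valid for all small $h_0$ and $\e$.

In case (a), the sum in Proposition~\ref{prop:sum} is $O(h^{3\alpha-1})$. In case (b), let $\delta:=\max|\nabla P^\e-\nabla x|$. Then $\omega(r)\le C(r+\delta)$, and the sum is $O(h^2+\delta^3/\e)$, where $\delta^3/\e\to0$.

By $C^1$ convergence, $\Omega(R_\e)$ tends to the same expression for $x$, with integrals in place of sums. Since $x$ is $C^2$, the two quadratic terms of this limit are $O(h^3)$. So, the limit is $h^2\zeta(x_{uv}(z))+o(h^2)$, where $\zeta$ belongs to the frame $(x_u(z),x_v(z))$. Dividing by $h^2$ and letting $h_0\to0$ gives $\zeta(x_{uv}(z))=0$. Thus, $x$ is conjugate.

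The rescaled faces near $z$ converge to the parallelogram spanned by $x_u(z)$ and $x_v(z)$. If they are circular, their opposite angles add up to $\pi$, and the parallelogram is a rectangle. This last step uses only $C^1$ convergence.
\end{proof}

\section{Circular Nets with Prescribed Boundary}\label{sec:fill}

Throughout this section, the vertices are $(i,j)\in\{0,\dots,12\}^2$. A face is labelled by its lower left vertex. Consider nets of the form
\begin{equation}\label{eq:cell}
P(i,j)=\big(H(i+a(i,j)),\;G(j+b(i,j)),\;w(i,j)\big),
\end{equation}
where $H,G>0$ and the functions $a,b,w$ are small. Let $\rho:=H/G$.

To an edge with direction $t$ we attach the linear reflection $R_t$ in the plane $t^\perp$. The \emph{holonomy} of a path is the ordered product of its reflections. The holonomy around a circular face is trivial, as is well known from the construction of normals \cite{DDG,PW}. So, the boundary of a circular net has trivial holonomy. Near a suitably corrugated rectangle, this is the only obstruction.

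The corrugation is $f(i):=\max\{0,\,2-|i-4|\}$. Let $m_i:=f(i+1)-f(i)$, $\kappa_i:=m_i-m_{i-1}$ and $\mu_i:=(-1)^im_i$. The non-zero values are
\[
(m_2,m_3,m_4,m_5)=(1,1,-1,-1),\quad (\mu_2,\mu_3,\mu_4,\mu_5)=(1,-1,-1,1),\quad (\kappa_2,\kappa_4,\kappa_6)=(1,-2,1).
\]
Note that $\mu_i+\mu_{i-1}=\kappa_i$.

\begin{thm}\label{thm:fill}
For every $K\ge1$, there are $\delta_0,C>0$ with the following property. Let $0<\delta<\delta_0$ and $H,G\in[1/K,K]$. Let $a,b,w$ be given on the boundary such that
\[
|a|,|b|\le K\delta^2,\qquad |w-\delta f(i)-\delta f(j)|\le K\delta^3,
\]
and such that the boundary polygon \eqref{eq:cell} has trivial holonomy. Then the polygon extends to a circular net \eqref{eq:cell} with $|a|,|b|,|w|\le C\delta$.
\end{thm}

The proof occupies the rest of this section.

\subsection{Defects and Holonomy}

For a function $a$ on the vertices, define three functions on the faces: $a_1$ is the mean of the two horizontal differences, $a_2$ is the mean of the two vertical differences, and $a_{12}$ is the mixed difference. For functions on the faces, $\ip{c}{c'}$ is the sum of $cc'$ over all faces.

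A face is planar if and only if
\[
\beta:=\det\begin{pmatrix}1+a_1&b_1&w_1\\ a_2&1+b_2&w_2\\ a_{12}&b_{12}&w_{12}\end{pmatrix}
\]
vanishes. Let $\gamma$ be $\pi$ minus the sum of the angles at the lower left and the upper right vertex. The faces are close to rectangles. So, a face is circular if and only if $\beta=\gamma=0$.

The function $\gamma$ is analytic, and it is even in $w$. For $w=0$,
\[
\gamma=\sum_{\text{horizontal}}\arctan\frac{\Delta b}{\rho(1+\Delta a)}+\sum_{\text{vertical}}\arctan\frac{\rho\,\Delta a}{1+\Delta b},
\]
where the sums run over the edges of the face and $\Delta$ is the difference along an edge. Thus, the linear part of $\gamma$ and its quadratic part in $(a,b)$ are
\begin{equation}\label{eq:LGamma}
L(a,b):=2\rho a_2+2\rho^{-1}b_1,\qquad
\Gamma(a,b):=-\rho^{-1}\sum_{\text{horizontal}}\Delta a\,\Delta b-\rho\sum_{\text{vertical}}\Delta a\,\Delta b.
\end{equation}

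\begin{lem}\label{lem:hol}
Suppose that $a,b,w=O(\delta)$ and that the boundary has trivial holonomy. Then the three numbers
\[
\ip{(-1)^j}{\beta},\qquad\ip{(-1)^i}{\beta},\qquad\ip{(-1)^{i+j}}{\gamma}
\]
are $O(\delta)(|\beta|+|\gamma|)$, where $|\cdot|$ is the maximum over all faces.
\end{lem}

\begin{proof}
The holonomy around a planar face is a rotation by $\mp2\gamma$ about its normal. Near a rectangle, $(\beta,\gamma)$ is a submersion, and the holonomy is trivial on its zero set. By Hadamard's lemma, the rotation vector of the holonomy is $\beta\mathbf u+\gamma\mathbf v$, where $\mathbf u$ and $\mathbf v$ depend smoothly on the face. At the rectangle, $\mathbf v=\pm2e_3$. Raising one vertex by $w$ tilts two edges by $w/H$ and $w/G$, to first order. This gives $\mathbf u=(\pm2/G,\pm2/H,0)$ at the rectangle.

The holonomy of the boundary is a product of the holonomies of all faces, each conjugated by the holonomy of a path from $(0,0)$ to $(i,j)$. The latter is $R_{e_1}^iR_{e_2}^j+O(\delta)$. It acts on rotation vectors as
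\[
\operatorname{diag}\big((-1)^j,(-1)^i,(-1)^{i+j}\big)+O(\delta).
\]
Since $\beta,\gamma=O(\delta)$, the rotation vector of the product is the sum of the rotation vectors, up to $O(\delta)(|\beta|+|\gamma|)$. Its three components give the claim.
\end{proof}

\subsection{Expansion of the Defects}

Let $V$ be the space of functions on the vertices that vanish on the boundary. Let $\psi$ be a function on the faces that is supported in $1\le i,j\le10$. At each vertex, define
\begin{equation}\label{eq:AB}
A:=\rho^{-1}(\psi_{NE}+\psi_{SE}-\psi_{NW}-\psi_{SW}),\qquad
B:=-\rho\,(\psi_{NE}+\psi_{NW}-\psi_{SE}-\psi_{SW})
\end{equation}
from the four adjacent faces. Then $A,B\in V$. Also, $L(A,B)=0$ because shifts commute. We look for a net of the form
\begin{equation}\label{eq:ansatz}
a=\delta A+\delta^2A',\qquad b=\delta B+\delta^2B',\qquad w=\delta\big(f(i)+f(j)\big)+\delta^2W'+\delta^3W'',
\end{equation}
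where $W'\in V$ and $W''$ vanishes at interior vertices. The \emph{unknowns} are $\psi$, $W'$ and the interior values of $A',B'$. The \emph{parameters} are $H$, $G$ and the boundary values of $A',B',W''$. In Theorem~\ref{thm:fill}, the parameters range over a compact set.

Substitution gives $\gamma=\delta^2\gamma^{(2)}+O(\delta^3)$ and $\beta=\delta^2\beta^{(2)}+\delta^3\beta^{(3)}+O(\delta^4)$, where
\begin{align}
\gamma^{(2)}&=L(A',B')+\Gamma(A,B)+\Gamma_0,\notag\\
\beta^{(2)}&=W'_{12}-m_iA_{12}-m_jB_{12},\notag\\
\beta^{(3)}&=W''_{12}-m_iA'_{12}-m_jB'_{12}+\mathcal K,\notag\\
\mathcal K&=(A_1+B_2)W'_{12}-W'_1A_{12}-W'_2B_{12}\notag\\
&\qquad+m_i(A_2B_{12}-B_2A_{12})+m_j(B_1A_{12}-A_1B_{12}).\label{eq:K}
\end{align}
The term $\Gamma_0$ comes from the corrugation and does not depend on the unknowns.

Lemma~\ref{lem:linear} identifies the equations that cannot be solved at second order. Let
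\[
c^*:=\rho^{-1}\mu_i+\rho\,\mu_j,\qquad Z:=\operatorname{span}\{1,\,(-1)^i,\,(-1)^j,\,c^*\}.
\]
The four spanning functions are linearly independent.

\begin{lem}\label{lem:linear}
\begin{enumerate}[label=(\roman*)]
\item $L(V\times V)$ is the orthogonal complement of $1$ and $(-1)^{i+j}$.
\item For all $a,b\in V$,
\[
\ip{1}{m_ia_{12}+m_jb_{12}}=0,\qquad \ip{c^*}{m_ia_{12}+m_jb_{12}}+\ip{\mu_i\mu_j}{L(a,b)}=0.
\]
\item The image of the linear map $(\psi,W')\mapsto\beta^{(2)}$ is $Z^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
For $a,b\in V$, summation by parts gives
\begin{equation}\label{eq:Ladj}
\ip{c}{L(a,b)}=\sum\rho\,a\,(c_{SW}+c_{SE}-c_{NW}-c_{NE})+\rho^{-1}b\,(c_{SW}+c_{NW}-c_{SE}-c_{NE}),
\end{equation}
where the sum runs over the interior vertices. This vanishes for all $a,b$ if and only if $c_{NE}=c_{SW}$ and $c_{NW}=c_{SE}$ everywhere. This proves (i).

For $c=g(i)+h(j)$, summation by parts gives
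\begin{equation}\label{eq:parts}
\ip{c}{m_ia_{12}+m_jb_{12}}=\sum\kappa_i\big(h(j)-h(j-1)\big)a+\kappa_j\big(g(i)-g(i-1)\big)b.
\end{equation}
Claim (ii) follows from \eqref{eq:Ladj}, \eqref{eq:parts} and $\mu_i+\mu_{i-1}=\kappa_i$.

A function $c$ is orthogonal to $W'_{12}$ for all $W'\in V$ if and only if $c=g(i)+h(j)$. Let $\psi$ be the indicator function of the face $(i,j)$, and insert \eqref{eq:AB} into \eqref{eq:parts}. It follows that $c$ is orthogonal to all $\beta^{(2)}$ if and only if, for $1\le i,j\le10$,
\[
\rho\,(\kappa_{j+1}-\kappa_j)\big(g(i+1)-g(i-1)\big)=\rho^{-1}(\kappa_{i+1}-\kappa_i)\big(h(j+1)-h(j-1)\big).
\]
Since $\kappa$ is not constant, this means that there is $\lambda\in\R$ such that
\[
g(i+1)-g(i-1)=\lambda\rho^{-1}(\kappa_{i+1}-\kappa_i),\qquad h(j+1)-h(j-1)=\lambda\rho\,(\kappa_{j+1}-\kappa_j).
\]
The solutions with $\lambda=0$ are spanned by $1$, $(-1)^i$ and $(-1)^j$. The function $c^*$ is a solution with $\lambda=1$. This proves (iii).
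\end{proof}

Of the six exceptional directions in (i) and (iii), three are controlled by Lemma~\ref{lem:hol}. The other three are controlled by the following family.

\begin{lem}\label{lem:family}
There is a family $(\psi,W')$, depending affinely on $(r,s,t)\in\R^3$, such that $\beta^{(2)}=0$, $\ip{\mu_i\mu_j}{\Gamma(A,B)}=0$ and
\[
\ip{1}{\mathcal K}=4t,\qquad \ip{c^*}{\mathcal K}=4\rho^{-1}s,\qquad \ip{1}{\Gamma(A,B)}=S(s,t)-8(\rho+\rho^{-1})r,
\]
where $S$ is a polynomial.
\end{lem}

\begin{proof}
Write $\psi_i:=\psi(i,\cdot)$, and let $\one_k$ be the indicator function of $k\in\Z$. Define
\begin{gather*}
\psi_1:=t\one_8,\qquad \psi_2:=\one_7+t\one_8,\qquad \psi_4:=s\one_8,\qquad \psi_6:=2s\one_8-\one_7,\\
\psi_9:=\one_7,\qquad\psi_{10}:=r\one_8,
\end{gather*}
and let all other $\psi_i$ be zero. Then $A$ and $B$ vanish at the vertices with $j\le6$, whereas $m_j=\mu_j=0$ for $j\ge6$. So, all terms with a factor $m_j$ or $\mu_j$ drop out. In particular, $\ip{\mu_i\mu_j}{\Gamma(A,B)}=0$.

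Let $\chi_i:=\sum_{k\le i}\kappa_k(\psi_k-\psi_{k-1})$. Then
\[
\chi_2=\chi_3=\one_7,\qquad\chi_4=\chi_5=\one_7-2s\one_8,
\]
and all other $\chi_i$ vanish. By \eqref{eq:AB},
\[
g_i(j):=\sum_{k\le i}\kappa_kA(k,j)=\rho^{-1}\big(\chi_i(j)+\chi_i(j-1)\big).
\]
On the vertices of the $i$-th column of faces, define $W':=m_iA-g_i$. The definitions for adjacent columns agree because $g_i-g_{i-1}=(m_i-m_{i-1})A(i,\cdot)$. Also, $W'\in V$. We obtain
\[
W'_{12}=m_iA_{12},\qquad W'_1=m_iA_1,\qquad W'_2=m_iA_2-\big(g_i(j+1)-g_i(j)\big).
\]
Hence $\beta^{(2)}=0$, and \eqref{eq:K} reduces to $\mathcal K=\big(g_i(j+1)-g_i(j)\big)B_{12}$.

For finitely supported functions on $\Z$, let
\[
\varpi(\chi,\phi):=\sum_j\big(\chi(j+1)-\chi(j-1)\big)\big(\phi(j+1)-2\phi(j)+\phi(j-1)\big).
\]
This form is skew-symmetric, and $\varpi(\one_k,\one_{k+1})=2$. By \eqref{eq:AB}, $B_{12}$ is $-\rho$ times the second difference in $j$ of $\psi_{i+1}-\psi_{i-1}$. So, the column sums of $\mathcal K$ are
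\[
\sigma_i:=\sum_j\mathcal K(i,j)=-\varpi(\chi_i,\psi_{i+1}-\psi_{i-1}).
\]
This gives $(\sigma_2,\sigma_3,\sigma_4,\sigma_5)=(2t,\,2t-2s,\,0,\,2s)$, and the other $\sigma_i$ vanish. Therefore, $\sum\sigma_i=4t$ and $\sum\mu_i\sigma_i=4s$.

Finally, $\psi_1,\dots,\psi_6$ affect only vertices with $i\le7$, and $\psi_9,\psi_{10}$ affect only vertices with $i\ge9$. No edge joins these two sets. So, their contributions to $\ip{1}{\Gamma(A,B)}$ add, and the first one is a polynomial $S(s,t)$. The sum of $\Delta A\,\Delta B$ over the edges of the $k$-th vertical parameter line is
\[
-\varpi(\psi_k-\psi_{k-1},\psi_k+\psi_{k-1})=2\varpi(\psi_{k-1},\psi_k).
\]
For $k=9,10,11$, this equals $0,4r,0$. The second part of $\psi$ is supported on two diagonally adjacent faces, so its horizontal edges also contribute $4r$. Each of these edges belongs to two faces. By \eqref{eq:LGamma}, the second contribution is $-8(\rho+\rho^{-1})r$.
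\end{proof}

\subsection{Proof of Theorem~\ref{thm:fill}}

Consider the following system for the unknowns in \eqref{eq:ansatz}.
\begin{align}
\delta^{-2}\ip{c}{\beta}&=0\quad\text{for all }c\in Z^\perp,\label{eq:E1}\\
\delta^{-3}\ip{1}{\beta}&=0,\qquad \delta^{-3}\big(\ip{c^*}{\beta}-\delta\ip{\mu_i\mu_j}{\gamma}\big)=0,\label{eq:E2}\\
\delta^{-2}\ip{c}{\gamma}&=0\quad\text{for all }c\perp(-1)^{i+j}.\label{eq:E3}
\end{align}
By Lemma~\ref{lem:linear}~(iii), $\beta^{(2)}$ is orthogonal to $1$ and $c^*$. So, the left-hand sides extend smoothly to $\delta=0$.

We first show that, at $\delta=0$ and for any values of the parameters, the system has a solution at which its differential in the unknowns is surjective. At $\delta=0$, equation \eqref{eq:E1} says that $\beta^{(2)}=0$. By Lemma~\ref{lem:linear}~(i) and (ii), the interior values of $A',B'$ drop out of \eqref{eq:E2} and out of the case $c=1$ of \eqref{eq:E3}. These three equations become
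\begin{equation}\label{eq:three}
\ip{1}{\mathcal K}=C_1,\qquad \ip{c^*}{\mathcal K}-\ip{\mu_i\mu_j}{\Gamma(A,B)}=C_2,\qquad \ip{1}{\Gamma(A,B)}=C_3,
\end{equation}
where $C_1,C_2,C_3$ depend only on the parameters. The family in Lemma~\ref{lem:family} satisfies \eqref{eq:E1}, and \eqref{eq:three} determines $t$, $s$ and $r$ in turn. By Lemma~\ref{lem:linear}~(i), the remaining equations \eqref{eq:E3} can then be solved for the interior values of $A',B'$.

The differential at this solution is block triangular. Variations of $(\psi,W')$ map onto the equations \eqref{eq:E1}. Variations of $(r,s,t)$ preserve \eqref{eq:E1} and map onto \eqref{eq:three}. Variations of $A',B'$ preserve both and map onto the remaining equations. So, the differential is surjective.

By the implicit function theorem, the system has bounded solutions for all nearby parameters and all small $\delta$. The parameters range over a compact set. So, there is $\delta_0>0$ such that, for $\delta<\delta_0$, the system has solutions with a uniform bound. In particular, $a,b,w=O(\delta)$.

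It remains to show that these nets are circular. By \eqref{eq:E1} and \eqref{eq:E3}, $\beta$ lies in $Z$ and $\gamma$ is a multiple of $(-1)^{i+j}$. By \eqref{eq:E2} and Lemma~\ref{lem:hol}, the products of $\beta$ with the four basis functions of $Z$, and the product of $\gamma$ with $(-1)^{i+j}$, are $O(\delta)(|\beta|+|\gamma|)$. Hence
\[
|\beta|+|\gamma|\le C\delta\,(|\beta|+|\gamma|).
\]
After decreasing $\delta_0$, we conclude that $\beta=\gamma=0$. \qed

\section{Circular Nets at the Critical Exponent}\label{sec:flex}

We first construct the boundaries of all cells and then fill the cells one by one. Lemma~\ref{lem:edge} is used to adapt the holonomy of the boundaries to the surface.

\begin{lem}\label{lem:edge}
Let $t,\nu$ be orthonormal vectors, $H\in[1/K,K]$, and $Y_i:=Hi\,t+\delta f(i)\nu$ for $0\le i\le12$. The polygon $Y$ has trivial holonomy. For small $\delta$, any rotation by an angle at most $K\delta^3$ can be obtained as its holonomy by moving $Y_1$ by $O(\delta^3)$ along $\nu$, and $Y_3,Y_5$ by $O(\delta^2)$ along $\nu\times t$.
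\end{lem}

\begin{proof}
The two edges at each odd vertex are collinear, so their reflections cancel. If an odd vertex is moved perpendicularly to these edges, the product of the two reflections becomes a rotation by twice the turning angle. For $Y_1$, $Y_3$ and $Y_5$, the axes of the rotations are
\[
\nu\times t,\qquad\frac{H\nu-\delta t}{\sqrt{H^2+\delta^2}},\qquad\frac{H\nu+\delta t}{\sqrt{H^2+\delta^2}}.
\]
Choose the angles $\delta^3s_1$, $\delta^2s_2+\delta^3s_3$ and $-\delta^2s_2$. The rotation vector of the product is analytic in $(\delta,s_1,s_2,s_3)$ and equals
\[
\delta^3\big(s_1\,\nu\times t-2H^{-1}s_2\,t+s_3\,\nu\big)+O(\delta^4).
\]
Divide by $\delta^3$ and apply the inverse function theorem, uniformly on compact sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flex}]
Let $\delta:=\e^{1/3}$. The points of $12\e\Z^2$ are called \emph{nodes}, and the squares between them are called \emph{cells}. We use all cells that meet $D$. At each node $z$, set $P^\e(z):=x(z)$.

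Let $z,z'$ be adjacent nodes. Let $t$ be the direction of the chord $x(z')-x(z)$, and let $12\e H$ be its length. Let $\nu$ be the unit vector orthogonal to $t$ that is nearest to $n(z)$. Then $\nu=n(z)+O(\e)$. Join $x(z)$ to $x(z')$ by the polygon $x(z)+\e Y_i$ of Lemma~\ref{lem:edge}.

(i) Consider a cell with lower left node $z$. Use the affine coordinates with origin $x(z)$ and basis $\e x_u(z)$, $\e x_v(z)$, $\e n(z)$. Since $x$ is $C^2$ and $\e=\delta^3$, the boundary of the cell has the form \eqref{eq:cell} with $H=G=1$ and
\[
a,b=O(\delta^3),\qquad w=\delta f(i)+\delta f(j)+O(\delta^3).
\]
Its edges come in consecutive collinear pairs. So, its holonomy is trivial for the Euclidean metric of these coordinates. Theorem~\ref{thm:fill} fills the cell with planar convex faces. The estimate $a,b,w=O(\delta)$ gives \eqref{eq:rates}. Distinct vertices of $\e\Z^2$ have distance at least $\e$. So, \eqref{eq:rates} implies boundedness in $C^{1,1/3}$.

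(ii) Let $E(z)\in SO(3)$ be the matrix with columns $x_u/|x_u|$, $x_v/|x_v|$ and $n$. For adjacent nodes, $E(z')E(z)^{-1}$ is a rotation by an angle $O(\delta^3)$. By Lemma~\ref{lem:edge}, we can modify the polygon from $z$ to $z'$ so that this rotation is its holonomy. Then the boundary of every cell has trivial holonomy.

For the cell with lower left node $z$, use the origin $x(z)$ and the basis $\e E(z)$. These coordinates are Euclidean up to scale. The boundary has the form \eqref{eq:cell} with $H=|x_u(z)|$, $G=|x_v(z)|$ and
\[
a,b=O(\delta^2),\qquad w=\delta f(i)+\delta f(j)+O(\delta^3).
\]
Theorem~\ref{thm:fill} fills the cell with circular faces, and \eqref{eq:rates} follows as before.

Define $N^\e$ on the cell by transporting $n(z)$ with the reflections of the edges. This is independent of the path because the faces are circular. At each node $z'$ of the cell, it gives $N^\e(z')=n(z')$. So, the definitions agree on the common side of two cells, and $(P^\e,N^\e)$ is a principal contact element net. Every edge is tangent to $x$ up to $O(\delta)$, so each reflection moves the normal by $O(\delta)$. Every vertex is a bounded number of steps away from a node. Hence $|N^\e-n|\le C\delta$.
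\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
In the foregoing proof, the polygon between two nodes depends only on $x$ and its first derivatives at these nodes, and each cell is filled independently. So, it suffices to find orthogonal coordinates on $M$, defined up to translations, whose cells fit together.

Suppose that $M$ has a boundary. Extend it to a slightly larger open surface, with the conformal structure of the induced metric. Every open Riemann surface has a holomorphic immersion $u+iv$ into $\C$ \cite{GN}. These coordinates are orthogonal. For small $\e$, the cells of $\C$ lift to a neighbourhood of $M$.

Suppose that $M$ is a torus. It is conformal to $\C/(\Z+\tau\Z)$, with coordinate $s+it$. For a positive function $\lambda$ with period $T:=\operatorname{Im}\tau$, let
\[
u:=s-\int_0^t\lambda,\qquad v:=s+\int_0^t\lambda^{-1}.
\]
These coordinates are orthogonal. Their periods are $(1,1)$ and $(\operatorname{Re}\tau-I,\operatorname{Re}\tau+J)$, where $I:=\int_0^T\lambda$ and $J:=\int_0^T\lambda^{-1}$. All positive $I,J$ with $IJ>T^2$ occur. So, we can make the periods rational. Then they lie in $12\e\Z^2$ for a sequence $\e\to0$, and the construction descends to $M$.

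By \eqref{eq:rates}, the piecewise affine interpolations of the nets converge to the immersion in the Lipschitz norm. Therefore, they are eventually injective if the immersion is an embedding.
\end{proof}

\section{Nets with Spherical Parameter Lines}\label{sec:spherical}

We use the model $\R^{4,2}$ of Lie geometry as in \cite{BF,DDG}. A point $y$ lifts to $\hat y:=y+e_0+|y|^2e_\infty$, so that $\ip{\hat y}{\hat y'}=-\frac12|y-y'|^2$. A contact element $(y,n)$ lifts to the isotropic line that is spanned by $\hat y$ and $\hat n:=n+2\ip{n}{y}e_\infty+e_6$. The equation of a sphere or a plane is a linear function $F$ of $\hat y$, which we write as $F(y)$.

The proof of Lemma~\ref{lem:invariant} uses the same linear relation as the description of spherical strips by Hoffmann and Szewieczek \cite{HS}.

\begin{lem}\label{lem:invariant}
Let $(P_i)$ and $(Q_i)$ be adjacent parameter lines of a circular net, with $F(P_i)=0$ and $F'(Q_i)=0$ for all $i$. Then $F(Q_i)F'(P_i)/|P_i-Q_i|^2$ is independent of $i$.
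\end{lem}

\begin{proof}
Since the face is circular, $\lambda\hat P_i+\mu\hat Q_i=\lambda'\hat P_{i+1}+\mu'\hat Q_{i+1}$ with non-zero coefficients. Applying $F$, $F'$ and the quadratic form gives
\begin{gather*}
\mu F(Q_i)=\mu'F(Q_{i+1}),\qquad\lambda F'(P_i)=\lambda'F'(P_{i+1}),\\
\lambda\mu|P_i-Q_i|^2=\lambda'\mu'|P_{i+1}-Q_{i+1}|^2.
\end{gather*}
Divide the product of the first two equations by the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spherical} (i)]
The limit $x$ is orthogonal, as noted at the end of Section~\ref{sec:rigid}. Fix $v_0$, and choose two adjacent parameter lines of $P^\e$ that converge to the curve $x(\cdot,v_0)$. Normalise the equations of their spheres to have coefficient vectors of unit length. Along a subsequence, they converge to non-zero $F$ and $F'$ that vanish on the curve. So, these define spheres or planes that contain the curve. Their gradients have constant non-zero lengths on it.

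Let $\nu$ and $\nu'$ be their unit normals, and let $\mathbf e:=x_v/|x_v|$. Passing to the limit in Lemma~\ref{lem:invariant} shows that $\ip{\nu}{\mathbf e}\ip{\nu'}{\mathbf e}$ is constant along the curve. The fields $\nu$ and $\nu'$ are parallel in the normal bundle of the curve, so they enclose a constant angle $\theta_0$. Let $\theta$ be the angle from $\nu$ to the normal field $\mathbf e$. Then $\cos\theta\cos(\theta-\theta_0)$ is constant. This function of $\theta$ has discrete level sets, so $\theta$ is constant. Hence $\mathbf e$, and therefore $n$, is parallel. This means that the curve is a curvature line.
\end{proof}

The proof does not require that $F$ and $F'$ define the same sphere. Thus, it includes the alternating nets of \cite{BF}. For the converse, we discretise the evolution of spherical curvature lines that is described by Cho, Pember and Szewieczek \cite{CPS}. We derive the required formula directly.

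\begin{proof}[Proof of Theorem~\ref{thm:spherical} (ii)]
Let $l(u,v)$ be the span of $\hat x$ and $\hat n$. Let $S(v)\perp e_6$ be the unit vector that represents the sphere of the $u$-line. The number $\cos\theta:=\ip{S}{\hat n}$ is independent of $u$, because $\hat n_u\parallel\hat x_u$. By transversality, $\sin\theta\ne0$. So, $\ell(v):=(S+\cos\theta\,e_6)/\sin\theta$ is a unit vector that is orthogonal to $l(u,v)$ for all $u$.

The vector $\ell$ is also orthogonal to $\hat x_u$. Hence it is a multiple of $\hat x_v$ modulo $l$. Since $\hat n_v\parallel\hat x_v$, both $y=\hat x$ and $y=\hat n$ satisfy
\[
y_v\equiv\ip{y_v}{\ell}\ell=\Xi y\pmod l,\qquad\text{where }\;\Xi y:=\ip{y}{\ell}\ell'-\ip{y}{\ell'}\ell.
\]
Thus, $l(u,v)=\mathcal A(v)\,l(u,0)$, where $\mathcal A'=\Xi\mathcal A$ and $\mathcal A(0)=I$.

Let $P_i:=x(i\e,0)$. Let $N_i$ be obtained from $n(0,0)$ by the reflections of the edges, and let $l_{i,0}$ be the lift of $(P_i,N_i)$. The perpendicular bisectors of the edges are planes of symmetry of the sphere $S(0)$. So, $l_{i,0}\perp\ell(0)$.

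We claim that $N_i=n(i\e,0)+O(\e^2)$. Let $n,n'$ be the normals of $x$ at the ends of an edge with direction $t$. The component of $R_tn-n'$ that is orthogonal to $t$ is $O(\e^3)$, because $n_u\parallel x_u$. The component along $t$ is $-\ip{n+n'}{t}=-2\e^2c(u)+O(\e^3)$ for a smooth function $c$. If $n$ is replaced by $n-\e^2c\,x_u/|x_u|$, then both components are $O(\e^3)$. The claim follows because reflections are isometries.

Let $\ell_j:=\ell(j\e)$, and let $\mathcal R_y$ be the reflection of $\R^{4,2}$ in $y^\perp$. Define
\[
\mathcal A_0:=I,\qquad\mathcal A_{j+1}:=\mathcal R_{\ell_j+\ell_{j+1}}\mathcal R_{\ell_j}\mathcal A_j,\qquad l_{i,j}:=\mathcal A_jl_{i,0}.
\]
The rotation $\mathcal A_{j+1}\mathcal A_j^{-1}$ maps $\ell_j$ to $\ell_{j+1}$ and equals $I+\e\,\Xi(j\e)+O(\e^2)$. So, the $\mathcal A_j$ converge to $\mathcal A$ together with their difference quotients. By the claim, the contact elements $l_{i,j}$ converge to $l$ in $C^1$.

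Each $l_{i,j}$ lies in the hyperplane $\ell_j^\perp$, so the parameter lines $\{l_{i,j}\}_i$ are spherical. The lines $l_{i,j}$ and $l_{i+1,j}$ intersect because $l_{i,0}$ and $l_{i+1,0}$ do. Finally, $l_{i,j+1}=\mathcal R_{\ell_j+\ell_{j+1}}l_{i,j}$. So, these two lines intersect, and their plane contains the point $[\ell_j+\ell_{j+1}]$, which is independent of $i$. This is the concurrency condition of \cite[Definition 5.4]{BF}.
\end{proof}

\end{document}
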